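\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Locating the Monetary Crash in Scrip Systems:\\
Patience, Heterogeneity and Nonstationary Play}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kash, Friedman, and Halpern showed that a scrip system has a critical amount of money per agent, $m^*$, above which no threshold equilibrium supports trade. Here $m^*$ is determined exactly for any finite set of agent types. As the discount factor $\delta$ tends to 1, it is shown that $m^*\sim C(1-\delta)^{-1/2}$, with an explicit constant $C$. The crash is then extended beyond threshold strategies. In the large-population limit, every equilibrium with a deterministic aggregate path on which paying customers are served has at most $m^*+O(\sqrt{m^*}\ln^4 m^*)$ dollars per agent, even if strategies depend on time and history. Welfare is also examined. With two types, $m^*$ need not be the best money supply, contrary to the earlier claim. A corrected monotonicity theorem is proved, with an error term of the best possible order, and the loss at the best money supply is identified.
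\end{abstract}

\section{Introduction}\label{sec:intro}

A scrip system asks its users to pay for service in a currency that they can earn only by serving others. Whoever runs the system must decide how much currency to issue, and a mistake in either direction is costly. The Capitol Hill babysitting co-op made both mistakes \cite{sweeney}. With too few coupons its members were reluctant to go out, and with too many they saw no reason to babysit.

Kash, Friedman, and Halpern \cite{KFH12} (KFH from now on) captured this behavior in a game. Their agents use \emph{threshold strategies}, working only when their wealth is below some fixed level. The main result of KFH has two parts. First, adding money lowers the fraction of agents who cannot pay, as long as trade continues. Second, there is a critical amount $m^*$ of money per agent beyond which the only threshold equilibrium is the one where nobody works. They conclude that a designer should aim just below this \emph{monetary crash}.

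That result does not say where the crash is, or how well the system performs near it. It also leaves open whether the crash is an artifact of fixed thresholds. An agent who expects a shortage of work will save far more than he otherwise would, so an economy that alternates between booms and recessions might seem able to absorb much more money. We address all three questions.

We first give an exact formula for $m^*$, and use it to show that $m^*\sim C(1-\delta)^{-1/2}$ as the discount factor $\delta$ tends to 1. To describe $C$, group the agents into classes according to how easily they find work relative to how often they need service. At any given money supply of this order, almost all the money is held by a single class. Thus $C$ is the largest of the capacities of the classes, rather than their sum.

We then turn to welfare. With more than one type of agent, the first part of the result of KFH needs a correction. We give populations of arbitrarily patient agents for which $m^*$ is strictly worse than a smaller money supply. However, we prove that adding money can hurt each type by at most $O(1-\delta)$, and that this order is tight. In the equilibrium that KFH select, the least achievable fraction of agents without money is $\Theta(\sqrt{1-\delta})$ if the class with the largest capacity is the one that has the most trouble finding work. If it is some other class, this fraction tends to a positive constant, which we compute.

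Our main result is that nonstationary behavior cannot postpone the crash appreciably. We pass to the large-population limit, let the availability of work follow an arbitrary deterministic path, and let agents use arbitrary strategies. Every such equilibrium has at most $m^*+O(\sqrt{m^*}\ln^4m^*)$ dollars per agent. In particular, the constant $C$ is unchanged.

Section~\ref{sec:model} describes the model, and Section~\ref{sec:summary} states the earlier results that we need. In Section~\ref{sec:welfare} we locate the crash and analyze welfare. Section~\ref{sec:dynamic} treats nonstationary equilibria, with the longer proofs deferred to the appendices. Section~\ref{sec:discussion} discusses related work and open questions.

\section{The Model}\label{sec:model}

We use the model of \cite{KFH12,KFH15}. There are $hn$ agents, consisting of $n$ replicas of a base population of size $h$, and they hold an average of $m>0$ dollars. A fraction $f_t>0$ have type $t$, where $t$ ranges over a finite set. A type has the following parameters:
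\begin{itemize}
\item $\alpha_t>0$ is the cost of providing service, and $\gamma_t>\alpha_t$ is the value of receiving it;
\item $\beta_t>0$ is the probability of being able to serve a given request;
\item $\chi_t>0$ is the weight that the agent receives when a volunteer is selected;
\item $\rho_t>0$ is the request rate, normalized so that $\sum_t f_t\rho_t=1$;
\item $\delta_t\in(0,1)$ determines the discount factor per round, $1-(1-\delta_t)/n$.
\end{itemize}
In each round one agent, drawn with probability proportional to $\rho_t$, makes a request. If he has a dollar, the agents able to serve him decide whether to volunteer. One volunteer, drawn with probability proportional to $\chi_t$, does the work and receives the dollar. An agent with \emph{threshold} $k$ volunteers exactly when he has fewer than $k$ dollars.

Three combinations of the parameters matter for us:
\[
r_t=\frac{\gamma_t}{\alpha_t},\qquad
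\omega_t=\frac{\beta_t\chi_t}{\rho_t},\qquad
\epsilon_t=\frac{h(1-\delta_t)}{\rho_t\,(1-(1-\delta_t)/n)}.
\]
We can think of $\epsilon_t$ as the amount of discounting between two of an agent's requests. We assume that $1+\epsilon_t\le r_t$, since otherwise type $t$ never works. A \emph{class} is the set of types with a given value of $\omega_t$. We drop the subscript $t$ when discussing a single type, and we treat $m$ as a real number.

Our asymptotic results concern the \emph{patient limit}. In it, a parameter $L$ tends to infinity, $L^2\epsilon_t\to c_t\in(0,\infty)$ for each $t$, and $f_t,\alpha_t,\gamma_t,\rho_t,\omega_t$ stay fixed. If all types have the same $\delta$, we can take $L=(1-\delta)^{-1/2}$ and $c_t=h/\rho_t$.

\section{Summary of Previous Results}\label{sec:summary}

Write
\[
S_k(x)=\sum_{i=0}^k x^i,\qquad \mu_k(x)=\frac{1}{S_k(x)}\sum_{i=0}^k ix^i .
\]
The mean $\mu_k(x)$ is nondecreasing in $k$. For $k\ge1$ it increases strictly from 0 to $k$ as $x$ runs over $[0,\infty)$. Suppose that type $t$ uses threshold $k_t$ and that $m<\sum_tf_tk_t$. We use two facts from \cite{KFH15}, restated in \cite[Theorem 1, Lemmas 2 and 3]{KFH12}.

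First, in a large system, the long-run fraction of agents who have type $t$ and hold $i\le k_t$ dollars is
\begin{equation}\label{eq:d}
d(t,i)=\frac{f_t(\omega_t\lambda)^i}{S_{k_t}(\omega_t\lambda)},
\qquad\text{where $\lambda$ solves }\sum_tf_t\,\mu_{k_t}(\omega_t\lambda)=m .
\end{equation}

Second, an agent of type $t$ who takes $d$ as given faces a Markov decision process. In each round he spends a dollar, if he has one, with probability $p_d$. He earns a dollar, if he is willing to, with probability $p_u$. Here\footnote{The count of volunteers in \cite[Appendix A]{KFH12} is printed with $n$ in place of the population size $hn$.}
\[
p_d=\frac{\rho_t}{hn},\qquad
p_u=\frac{\beta_t\chi_t\sum_{t'}\rho_{t'}(f_{t'}-d(t',0))}
{hn\sum_{t'}\beta_{t'}\chi_{t'}(f_{t'}-d(t',k_{t'}))}.
\]
Let $J_k$ be the number of rounds he takes to reach zero from $k$ dollars when using threshold $k$. An optimal policy is to use the largest threshold $k$ such that
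\begin{equation}\label{eq:br}
\alpha_t\le\gamma_t\,\E\bigl[(1-(1-\delta_t)/n)^{J_k}\bigr].
\end{equation}

Following KFH, we call this threshold the \emph{best reply}. A \emph{(nontrivial) threshold equilibrium} is a vector $\vec k$ with $m<\sum_tf_tk_t$ in which each $k_t$ is the best reply. These fixed points are the equilibria of \cite[Section 4]{KFH12}; their relation to approximate Nash equilibria of the finite game is the subject of \cite{KFH15}. Like KFH, we measure welfare at the componentwise greatest equilibrium.

Let $\zeta_t(m)=d(t,0)/f_t$ be the fraction of type $t$ agents with no money in that equilibrium, and let $\zeta(m)=\sum_tf_t\zeta_t(m)$. Each type provides as much service as it receives, so welfare per round is $\sum_tf_t\rho_t(\gamma_t-\alpha_t)(1-\zeta_t)$. For large $n$ and patient agents, Theorem 4 of \cite{KFH12} states that $\zeta(m)$ is nonincreasing for as long as a threshold equilibrium exists. Corollary 1 of \cite{KFH12} states that there is an $m^*$ such that one exists if $m<m^*$ and none exists if $m>m^*$. Our proofs use neither statement.

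\section{Social Welfare and the Critical Amount of Money}\label{sec:welfare}

Rather than fixing $m$ and searching for thresholds, we fix $\lambda$, which measures how easy it is to find work. We then ask how much money the agents choose to hold.

\subsection{The Crash}

For a given type, define polynomials $P_i=P_i(x)$ by $P_{-1}=P_0=1$ and
\begin{equation}\label{eq:P}
P_{i+1}-P_i=\epsilon P_i+x(P_i-P_{i-1})\qquad(i\ge0).
\end{equation}
Equivalently,
\begin{equation}\label{eq:Psum}
P_k=1+\epsilon\sum_{0\le i\le j<k}x^{j-i}P_i .
\end{equation}
For $k\ge1$, the polynomial $P_k$ has nonnegative coefficients and degree $k-1$, and $P_k(0)=(1+\epsilon)^k$. For $x\ge0$, the sequence $P_0,P_1,\ldots$ is strictly increasing. Let
\[
K(x)=\max\{k:P_k(x)\le r\}.
\]
This function is finite, nonincreasing, and at least 1.

\begin{lemma}\label{lem:K}
The best reply of type $t$ to the distribution \eqref{eq:d} is $K_t(\omega_t\lambda)$. Moreover, if $x>0$ and $k=K(x)$, then
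\begin{equation}\label{eq:bounds}
S_k(x)\le1+\frac{x(r-1)}{\epsilon}
\qquad\text{and}\qquad
S_k(x)\,S_k(1/x)>\frac{\ln r}{\epsilon}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:d}, $f_t-d(t,0)=\omega_t\lambda(f_t-d(t,k_t))$ for every $t$. Hence $p_u=xp_d$, where $x=\omega_t\lambda$. Let $\varphi_j$ be the expected discount factor on reaching zero from $j$ dollars with threshold $k$. Conditioning on the first round gives
\[
\epsilon\varphi_j=x(\varphi_{j+1}-\varphi_j)+\varphi_{j-1}-\varphi_j\qquad(1\le j\le k),
\]
with $\varphi_0=1$ and the convention $\varphi_{k+1}=\varphi_k$. So $\varphi_j=P_{k-j}/P_k$, and \eqref{eq:br} says that $P_k(x)\le r$.

By \eqref{eq:Psum}, $r\ge P_k\ge1+\epsilon S_{k-1}(x)$. Since $S_k=1+xS_{k-1}$, the first bound follows. Also $P_{j+1}\le(1+\epsilon S_j(x))P_j$, so
\[
\ln r<\ln P_{k+1}\le\epsilon\sum_{0\le i\le j\le k}x^{j-i}\le\epsilon S_k(x)S_k(1/x).\qedhere
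\]
\end{proof}

Define the \emph{demand for money} by
\[
M(\lambda)=\sum_tf_t\,\mu_{K_t(\omega_t\lambda)}(\omega_t\lambda).
\]
For $2\le k\le K_t(0)$, let $x_{t,k}$ be the unique nonnegative solution of $P_k(x)=r_t$ for type $t$. Let $\hat m$ be the largest of the finitely many numbers $M(x_{t,k}/\omega_t)$, or 0 if there are none. The following theorem identifies $m^*$. It also decides whether there is an equilibrium at $m^*$ itself, which KFH leave open.

\begin{theorem}\label{thm:exact}
A threshold equilibrium exists if and only if $m<1$ or $m\le\hat m$. Thus
\[
m^*=\sup_\lambda M(\lambda)=\max\{1,\hat m\}.
\]
The greatest equilibrium is given by $k_t=K_t(\omega_t\lambda_m)$, where $\lambda_m=\min\{\lambda:M(\lambda)\ge m\}$, and $M(\lambda_m)=m$.
\end{theorem}

\begin{proof}
By \eqref{eq:d} and Lemma~\ref{lem:K}, the threshold equilibria are exactly the vectors $(K_t(\omega_t\lambda))_t$ with $M(\lambda)=m$. For $2\le k\le K_t(0)$, we have $K_t(x)\ge k$ if and only if $x\le x_{t,k}$. So the points $x_{t,k}/\omega_t$ cut $[0,\infty)$ into intervals on which all thresholds are constant, and each bounded interval contains its right endpoint. On each interval $M$ is continuous and strictly increasing, and between intervals it does not jump up. On the last interval all thresholds are 1, and $M$ tends to 1 from below.

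It follows that $\{\lambda:M(\lambda)\ge m\}$ is closed, and that it is nonempty exactly when $m<1$ or $m\le\hat m$. In that case $\lambda_m>0$, because $M(0)=0$, and left continuity gives $M(\lambda_m)=m$. Since each $K_t$ is nonincreasing, this least solution gives the greatest thresholds.
\end{proof}

\subsection{The Effect of Adding Money}

Adding money raises $\lambda_m$, which helps every agent. It also lowers thresholds, and an agent with a lower threshold runs out of money more often. The proof of Theorem 4 in \cite{KFH12} accounts only for the first effect. The next lemma lets us weigh one against the other.

\begin{lemma}\label{lem:transport}
If $0<x\le x'$, $0\le j\le k$, and $S_j(x')\le S_k(x)$, then $P_j(x')\le P_k(x)$.
\end{lemma}

\begin{proof}
Iterating \eqref{eq:Psum} expresses $P_k-1$ as a sum over nonempty families of disjoint intervals in $\{0,\ldots,k-1\}$. A family of $p$ intervals covering $p+d$ points contributes $\epsilon^px^d$. Choosing first the lengths and then the gaps, we get
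\[
P_k(x)=1+\sum_{d=0}^kx^d\,W(d,k-d),\qquad
W(d,e)=\sum_{p\ge1}\epsilon^p\binom{d+p-1}{p-1}\binom ep .
\]
The function $W$ is nonnegative, and nondecreasing in both arguments.

Let $q=k-j$. Since $S_{v-1}(x)=(S_v(x)-1)/x$ and $x\le x'$, downward induction gives $S_v(x')\le S_{v+q}(x)$ for $0\le v\le j$. Removing the terms of degree less than $u$ gives
\begin{equation}\label{eq:hall}
\sum_{d=u}^v(x')^d\le\sum_{d=u}^{v+q}x^d\qquad(0\le u\le v\le j).
\end{equation}
Put a supply $(x')^d$ at each source $d\in\{0,\ldots,j\}$ and a capacity $x^e$ at each sink $e\in\{0,\ldots,k\}$. Join $d$ to $e$ if $d\le e\le d+q$. The supply--demand theorem \cite{gale} says that all the supply can be shipped provided that no set of sources has more supply than its neighbors have capacity. The neighbors of a set of sources form a disjoint union of intervals $[u,v+q]$, and the set lies in the union of the corresponding intervals $[u,v]$. So \eqref{eq:hall} verifies the condition. Along each edge, $W(d,j-d)\le W(e,k-e)$. Summing this inequality over the shipment proves the lemma.
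\end{proof}

\begin{theorem}\label{thm:monotone}
Suppose that $m\le m'$ and that a threshold equilibrium exists at $m'$. Then, for every type $t$,
\[
\zeta_t(m')<\zeta_t(m)+\frac{\epsilon_t}{\ln r_t}.
\]
If there is only one type, then $\zeta(m')\le\zeta(m)$.
\end{theorem}

\begin{proof}
Let $x=\omega_t\lambda_m$ and $x'=\omega_t\lambda_{m'}$, and let $k=K(x)$ and $k'=K(x')$. Then $x\le x'$ and $k'\le k$. If $k'=k$, then $\zeta_t(m')\le\zeta_t(m)$. Otherwise $k'+1\le k$ and $P_{k'+1}(x')>r\ge P_k(x)$, so Lemma~\ref{lem:transport} gives $S_{k'+1}(x')>S_k(x)$. By \eqref{eq:bounds},
\[
\zeta_t(m')-\zeta_t(m)<\frac1{S_{k'}(x')}-\frac1{S_{k'+1}(x')}
=\frac1{S_{k'}(x')\,S_{k'+1}(1/x')}<\frac{\epsilon}{\ln r}.
\]
Now suppose that there is one type and that $\zeta(m')>\zeta(m)$. Then $\zeta(m')(x')^i>\zeta(m)x^i$ for all $i\le k'$. So wealth at $m'$ is strictly stochastically smaller than wealth at $m$, contradicting $m\le m'$.
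\end{proof}

Thus the monotonicity claimed by KFH holds for one type, and for several types it holds type by type up to a small error. The next result shows that an error of this order is unavoidable, even for the aggregate $\zeta$. The idea is that when a less patient type lowers its threshold, the money it releases goes to agents who hardly need it.

\begin{proposition}\label{pro:counter}
Fix $r>1$. There are populations of two equally common types, differing only in $\delta_t$, with $\epsilon_1$ and $\epsilon_2$ arbitrarily small, and integers $m_0<m_1<m^*$, such that
\[
\zeta(m)>\zeta(m_0)+\frac{\epsilon_1}{5(r-1)}\qquad\text{for all }m\in[m_1,m^*].
\]
\end{proposition}

\begin{proof}
Take $\omega=1$ and fix a large integer $k$. Let $z$ be a much larger integer; $o(1)$ refers to $z\to\infty$. Put $x_1=z/(z+1)$, $m_0=\lfloor z/4\rfloor$, and $m_1=z$. Choose $\epsilon_1$ so that $P_k(x_1)=r$ for type 1. By \eqref{eq:Psum},
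\begin{equation}\label{eq:eps1}
\epsilon_1\le\frac{2(r-1)}{k(k+1)}+o(1).
\end{equation}
As $\epsilon_2\to0$ with $z$ fixed, \eqref{eq:bounds} gives $K_2(1)=\Omega(\epsilon_2^{-1/2})$ and $K_2(1+1/z)=O(\ln(1/\epsilon_2))$. Also $M(1)\ge K_2(1)/4$, and $\mu_{K_2(x_1)}(x_1)\to z$. We can therefore choose $\epsilon_2<\epsilon_1$ so small that
\[
m^*>z,\qquad \lambda_{m^*}\le1+1/z,\qquad \mu_{K_2(x_1)}(x_1)\ge z/2 .
\]
Since $M(\lambda)<\lambda/(1-\lambda)$ for $0<\lambda<1$, we always have $\lambda_m>m/(m+1)$.

Now $M(x_1)\ge m_0$, so $1-o(1)\le\lambda_{m_0}\le x_1$. At $m_0$ the two thresholds are therefore at least $k$ and $z/2$, and $\zeta(m_0)\le\frac1{2(k+1)}+o(1)$. For $m\in[m_1,m^*]$ we have $x_1<\lambda_m\le1+1/z$. So type 1 has threshold at most $k-1$, and $\zeta(m)\ge\frac1{2k}-o(1)$. The difference is at least $\frac1{2k(k+1)}-o(1)$, and \eqref{eq:eps1} completes the proof.
\end{proof}

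In these populations welfare is proportional to $1-\zeta$. Hence $m^*$ does not maximize welfare, and no lower bound on the $\delta_t$ that is independent of $m$ makes Theorem 4 of \cite{KFH12} true for all populations.

\subsection{Patient Agents}

In the patient limit, a type with $\omega_t\lambda$ well below 1 cannot accumulate money, and a type with $\omega_t\lambda$ well above 1 has no need to. Holdings of order $L$ arise only when $\omega_t\lambda=1+a/L$ with $a$ bounded.

For $a\in\mathbb R$, let $p$ solve $p''=ap'+c_tp$ with $p(0)=1$ and $p'(0)=0$. Explicitly,
\[
p(y)=1+\frac{c_t}{b}\int_0^ye^{au/2}\sinh(bu)\,du,\qquad b=\sqrt{a^2/4+c_t}.
\]
This function increases strictly to infinity. Define $\kappa_t(a)$ by $p(\kappa_t(a))=r_t$, and let
\[
F_t(a)=\frac{\int_0^{\kappa_t(a)}ye^{ay}\,dy}{\int_0^{\kappa_t(a)}e^{ay}\,dy}.
\]
The function $F_t$ is positive and continuous. It tends to 0 as $|a|\to\infty$, because $F_t(a)\le1/|a|$ for $a<0$ and $\kappa_t(a)\to0$ as $a\to\infty$. So we can define the \emph{capacity} of class $\omega$, and the largest capacity, by
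\[
C_\omega=\max_{a\in\mathbb R}\sum_{t:\,\omega_t=\omega}f_tF_t(a),\qquad C=\max_\omega C_\omega .
\]

\begin{lemma}\label{lem:scaling}
In the patient limit, let $x$ depend on $L$, and put $k=K(x)$. If $L(x-1)\to a\in\mathbb R$, then $\mu_k(x)/L\to F(a)$ and $S_k(x)/L\to\int_0^{\kappa(a)}e^{ay}dy$. If $L|x-1|\to\infty$, then $\mu_k(x)/L\to0$.
\end{lemma}

\begin{proof}
Suppose that $L(x-1)\to a$, and put $q_i=L(P_i-P_{i-1})$. By \eqref{eq:P}, each step multiplies the column vector $(P_i,q_i)$ by the same matrix,
\[
I+\frac1L\begin{pmatrix}0&1\\c&a\end{pmatrix}+o(1/L).
\]
Since $(P_0,q_0)=(1,0)$, we get $P_{\lfloor yL\rfloor}\to p(y)$ for each $y\ge0$. Hence $k/L\to\kappa(a)$. The first two limits are now limits of Riemann sums.

If $L(x-1)\to-\infty$, then $\mu_k(x)\le x/(1-x)=o(L)$. If $L(x-1)\to\infty$, then for each fixed $a$ we eventually have $\mu_k(x)\le K(1+a/L)=(\kappa(a)+o(1))L$. Now let $a\to\infty$.
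\end{proof}

\begin{theorem}\label{thm:patient}
In the patient limit, $m^*/L\to C$. Suppose further that $m\le m^*$ and $m/L\to z>0$, and let $\bar\omega$ be the largest $\omega$ with $C_\omega\ge z$. If $C_{\bar\omega}>z$, or if $\bar\omega$ is the only such $\omega$, then
\[
\zeta_t(m)=
\begin{cases}
1-\omega_t/\bar\omega+o(1)&\text{if }\omega_t<\bar\omega,\\
\Theta(1/L)&\text{if }\omega_t=\bar\omega,\\
\Theta(1/L^2)&\text{if }\omega_t>\bar\omega.
\end{cases}
\]
\end{theorem}

\begin{proof}
Let $\lambda$ depend on $L$. Pass to a subsequence along which $L(\omega\lambda-1)$ converges in $[-\infty,\infty]$ for every class. At most one of these limits is finite. By Lemma~\ref{lem:scaling}, if none is finite then $M(\lambda)/L\to0$. If class $\omega$ has the finite limit $a$, then $M(\lambda)/L\to\sum_{\omega_t=\omega}f_tF_t(a)\le C_\omega$. Equality holds for $\lambda=(1+a/L)/\omega$ with a maximizing $a$. By Theorem~\ref{thm:exact}, $m^*/L\to C$.

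Now apply this to $\lambda_m$. Since $M(\lambda_m)/L\to z>0$, along any such subsequence there is a class $\omega$ with a finite limit, and $C_\omega\ge z$. Thus $\omega\le\bar\omega$, with equality if $\bar\omega$ is the only candidate. If $C_{\bar\omega}>z$, then $M((1+a/L)/\bar\omega)>m$ for some fixed $a$ and all large $L$. So $\lambda_m\le(1+a/L)/\bar\omega$, which again forces $\omega=\bar\omega$. In both cases, $\bar\omega\lambda_m=1+O(1/L)$.

Finally, $\zeta_t(m)=1/S_{K_t(x)}(x)$ with $x=\omega_t\lambda_m\to\omega_t/\bar\omega$. The first case follows from $K_t(x)\ge K_t(1)\to\infty$, and the second from Lemma~\ref{lem:scaling}. The third follows from \eqref{eq:bounds}, since $S_k(1/x)\le x/(x-1)$ for $x>1$.
\end{proof}

So welfare rises in steps. Money first collects in the class that finds work most easily. When that class reaches its capacity, its thresholds collapse, and the money passes to the next class able to hold it. The system crashes when there is no such class.

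\begin{corollary}\label{cor:loss}
Suppose that a unique class $\omega^*$ has capacity $C$. Then $\inf_m\zeta(m)\sim\zeta(m^*)$ in the patient limit. This quantity is $\Theta(1/L)$ if $\omega^*=\min_t\omega_t$. Otherwise it tends to $\sum_tf_t(1-\omega_t/\omega^*)^+>0$.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:patient} with $m=m^*$ gives the estimates for $\zeta(m^*)$. By Theorem~\ref{thm:monotone}, $\inf_m\zeta(m)\ge\zeta(m^*)-O(L^{-2})$.
\end{proof}

In this limit, then, the advice to approach the crash is correct to first order. For an example, start with identical agents and let a fraction $f$ of them create sybils, which KFH model as an increase of $\chi$ to some $\chi'$. Asymptotically, $m^*$ is multiplied by $\max\{f,1-f\}$, whatever the value of $\chi'>\chi$. If $f<1/2$, the designer can still approach full efficiency. If $f>1/2$, the agents without sybils lose at least a fraction $1-\chi/\chi'-o(1)$ of their requests in the greatest equilibrium, at every money supply.

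\section{Dealing with Nonstationary Behavior}\label{sec:dynamic}

So far $\lambda$ has been constant. To let it vary, we pass to the large-population limit, taking $n\to\infty$ with $hn$ rounds per unit of time. An agent of type $t$ then makes requests according to a Poisson process of rate $\rho_t$, and discounts at rate $\rho_t\epsilon_t$. He receives \emph{offers}, occasions on which he would be selected if he volunteered, according to an independent Poisson process of rate $\rho_t\omega_t\lambda(s)$ at time $s$. Accepting an offer costs $\alpha_t$ and earns a dollar. As in the decision process of Section~\ref{sec:summary}, a request is served whenever the agent can pay. His decisions may depend on the time, on his whole history, and on private randomness.

\begin{definition}
A \emph{dynamic equilibrium} with money supply $m$ consists of a locally integrable function $\lambda:[0,\infty)\to[0,\infty)$ and, for each type, a distribution of initial wealth and a strategy. Each strategy must maximize expected discounted utility given $\lambda$, and the resulting wealth processes $X_t$ must satisfy $\sum_tf_t\,\E X_t(s)=m$ for all $s$.
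\end{definition}

The last condition says that money is earned exactly as fast as it is spent. Since strategies may be randomized, agents of the same type need not behave alike. We do not require $\lambda$ to be bounded, continuous, or convergent. A threshold equilibrium started from the distribution \eqref{eq:d} is a dynamic equilibrium (see Appendix~\ref{app:agent}).

Let $m^{**}$ be the supremum of the money supplies for which a dynamic equilibrium exists.

\begin{theorem}\label{thm:dynamic}
In the patient limit,
\[
m^*\le m^{**}\le m^*+O(\sqrt L\,\ln^4L).
\]
In particular, $m^{**}/L\to C$.
\end{theorem}

An agent who expects no further offers will save up to $K(0)=\Theta(L^2)$ dollars, so the demand for money can far exceed $m^*$ at particular times. But in equilibrium the money must be held at \emph{all} times. We look for a time at which, compared with some constant rate, the past has brought no more offers and the future will bring no fewer. At such a time, agents have had no extra opportunity to save and have no extra reason to. The following lemma makes this precise. Put
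\[
\ell=\ln L,\qquad H=L^2\ell^2,\qquad \eta=\ell^{-3}.
\]
From here on $L$ is sufficiently large. Neither the required size of $L$ nor any implicit constant depends on the equilibrium. A statement holds at \emph{late} times if it holds from some time on; that time may depend on $L$ and on the equilibrium.

\begin{lemma}\label{lem:compare}
Fix a dynamic equilibrium with $m\ge m^*$ and a type $t$. The following hold for all late $s^*$, where $x(u)=\omega_t\lambda(s^*+u/\rho_t)$.
\begin{enumerate}
\item[(a)] If $0\le y\le1+\eta$ and $\int_0^s(x(u)-y)\,du\ge-1$ for $|s|\le H$, then
$\E X_t(s^*)\le\mu_{K_t(y)}(y)+O(\ell^4\sqrt m)$.
\item[(b)] If $y=1+\eta$ and $\int_0^s(x(u)-y)\,du\ge-1$ for $0\le s\le H$, then
$\E X_t(s^*)=O(\ell^4\sqrt m)$.
\end{enumerate}
\end{lemma}

Lemma~\ref{lem:compare} is proved in Appendix~\ref{app:compare}. What remains is to find one time $s^*$ that works for every type.

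\begin{proof}[Proof of Theorem~\ref{thm:dynamic}]
The lower bound holds because threshold equilibria give dynamic equilibria. For the upper bound, take a dynamic equilibrium with $m\ge m^*$. Let $\Lambda(s)=\int_0^s\lambda$ and $\underline\lambda=\liminf_{s\to\infty}\Lambda(s)/s$.

Suppose that $\underline\lambda<\infty$. Choose $\theta>0$ with $\theta\omega_tH\le1$ for all $t$. Let $s'\to\infty$ along a sequence on which $\Lambda(s')/s'\to\underline\lambda$. The continuous function
\[
s\mapsto\Lambda(s)-\underline\lambda s+\theta|s-s'|
\]
tends to infinity with $s$, so it has a minimizer $s^*$ in $[0,\infty)$. Its value at $s'$ is $o(s')$, while on any fixed bounded interval it is at least $\theta s'-O(1)$. So $s^*$ can be made arbitrarily late. By minimality and the triangle inequality,
\[
\Lambda(s)-\Lambda(s^*)\ge\underline\lambda(s-s^*)-\theta|s-s^*|\qquad\text{for all }s\ge0 .
\]
In the notation of Lemma~\ref{lem:compare}, this gives $\int_0^s(x(u)-\omega_t\underline\lambda)\,du\ge-\theta\omega_t|s|\ge-1$ for $|s|\le H$. Apply part (a) with $y=\omega_t\underline\lambda$ to the types with $\omega_t\underline\lambda\le1+\eta$, and part (b) to the others. Summing over types,
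\[
m\le M(\underline\lambda)+O(\ell^4\sqrt m)\le m^*+O(\ell^4\sqrt m).
\]

Now suppose that $\underline\lambda=\infty$. Choose $\lambda'$ with $\omega_t\lambda'\ge2$ for all $t$, and let $s^*$ minimize $\Lambda(s)-\lambda's$ over $s\ge s'$, where $s'$ is late. Part (b) applies to every type, so again $m\le m^*+O(\ell^4\sqrt m)$.

Since $m\ge m^*=\Theta(L)$, the error term is $o(m)$. Hence $m=O(L)$, and the error term is $O(\ell^4\sqrt L)$.
\end{proof}

For a designer, Theorem~\ref{thm:dynamic} means that the stationary calculation is enough. No foreseeable pattern of booms and recessions lets the system carry appreciably more than $m^*$ dollars per agent.

\section{Discussion}\label{sec:discussion}

We have located the monetary crash, shown that nonstationary play moves it by at most a lower-order amount, and determined how much can be gained by approaching it. With patient agents, the class with the largest capacity decides both how much money the system can carry and whether it can be made efficient.

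The closest earlier work is \cite{KFH12,KFH15}. Friedman, Halpern, and Kash \cite{FHK06} had observed numerically that the best money supply seems to grow with $\delta$. Van der Schaar, Xu, and Zame \cite{SXZ} study steady states of a token economy with identical agents matched in pairs. They show that best replies are threshold strategies, that efficiency is approached as agents become patient, and that this requires a large supply of tokens. Corollary~\ref{cor:loss} shows that, in the greatest equilibrium of the present model, patience is not always enough when agents differ. Berentsen \cite{berentsen} and Green and Zhou \cite{GZ} analyze the evolution of nonstationary distributions of money in random-matching models. Johnson, Simchi-Levi, and Sun \cite{JSS} study the best supply of scrip when the poorest volunteer is selected. Ashlagi et al.\ \cite{AKTZ} and Sentenac, Yang, and Yu \cite{SYY} give conditions under which that rule keeps balances stable, without modeling incentives. We know of no earlier sharp estimate of the crash point in the model of KFH, and of no extension of the crash to its nonstationary equilibria.

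Several of our techniques are borrowed. The limit in Lemma~\ref{lem:scaling} is a Brownian inventory problem of the kind treated by Harrison \cite{harrison}. Viewing the marginal value of money as the value of a stopping problem, as we do in Appendix~\ref{app:compare}, is standard in singular control \cite{KS}. The choice of $s^*$ uses Ekeland's penalization \cite{ekeland}, and comparison at a point where a simple function touches an irregular one is the basic device of viscosity solutions \cite{CL}.

Our results leave several questions open.
\begin{itemize}
\item We do not know whether the error term in Theorem~\ref{thm:dynamic} is needed. Is $m^{**}=m^*$?
\item Theorem~\ref{thm:dynamic} concerns the large-population limit, with a deterministic path $\lambda$ and no rationing of paying customers. It does not cover aggregate randomness, or equilibria of the finite game in which everyone reacts to one agent's deviation. Can a public random signal raise the constant $C$?
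\item Our welfare results are for the greatest threshold equilibrium. How much better can a dynamic equilibrium be, and could a designer lead the agents to it?
\end{itemize}

\appendix

\section{The Agent's Problem}\label{app:agent}

Fix a dynamic equilibrium and a type. Rescale time so that requests arrive at rate 1. The discount rate is then $\epsilon$, and we write $x(s)$ for the rate of offers. Let $V_j(s)\in[0,\gamma/\epsilon]$ be the optimal value of holding $j$ dollars at time $s$. Put $D_j=V_j-V_{j-1}$ for $j\ge1$, and $D_0=\gamma$. Differential equations below hold almost everywhere.

\begin{lemma}\label{lem:agent}
For $j\ge1$,
\begin{equation}\label{eq:D}
-\dot D_j=-\epsilon D_j+D_{j-1}-D_j+x\bigl[(D_{j+1}-\alpha)^+-(D_j-\alpha)^+\bigr].
\end{equation}
The sequence $D_0(s),D_1(s),\ldots$ is strictly decreasing, and $D_j\le\gamma(1+\epsilon)^{-j}$. A strategy is optimal if and only if, almost surely, an agent with $j$ dollars accepts offers when $D_{j+1}>\alpha$ and refuses them when $D_{j+1}<\alpha$.
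\end{lemma}

\begin{proof}
The Bellman equation is
\[
-\dot V_j=-\epsilon V_j+\gamma-D_j+x(D_{j+1}-\alpha)^+\qquad(j\ge0).
\]
Its right side is Lipschitz on bounded sequences, with a locally integrable constant. So it has a unique solution that vanishes at a given horizon $\bar s$. By Dynkin's formula, this solution is the value of the problem truncated at $\bar s$. It is within $e^{-\epsilon(\bar s-s)}\gamma/\epsilon$ of $V$, so $V$ solves the same equation. Taking differences gives \eqref{eq:D}.

Let $I(s)$ indicate that the agent is willing to accept at time $s$. By Dynkin's formula again, his expected utility falls short of the optimum by
\[
\E\int_0^\infty e^{-\epsilon s}x(s)\bigl[(D_{X(s)+1}(s)-\alpha)^+-I(s)(D_{X(s)+1}(s)-\alpha)\bigr]ds .
\]
The integrand is nonnegative, which gives the description of optimal strategies.

Let $\Gamma_j=D_j-D_{j+1}$ for $j\ge0$, and $\Gamma_{-1}=\epsilon\gamma$. For $j\ge1$ the bracket in \eqref{eq:D} equals $-\theta_j\Gamma_j$ for some $\theta_j(s)\in[0,1]$. With $\theta_0=0$, we get
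\[
-\dot\Gamma_j=-(1+\epsilon+x\theta_j)\Gamma_j+\Gamma_{j-1}+x\theta_{j+1}\Gamma_{j+1}\qquad(j\ge0).
\]
In reversed time, this linear system has nonnegative forcing and nonnegative off-diagonal coefficients, so it preserves nonnegativity. For a truncated problem its terminal values are $\gamma,0,0,\ldots$. Hence $\Gamma_j\ge0$ for the truncated problems, and so also in the limit. Then $-\dot\Gamma_j\ge-(1+\epsilon+x)\Gamma_j+\Gamma_{j-1}$, and $\Gamma_j>0$ follows by induction on $j$. In particular,
\begin{equation}\label{eq:nooffers}
-\dot D_j\le-\epsilon D_j+D_{j-1}-D_j .
\end{equation}
Since $D_j$ is bounded, this implies that $\sup_sD_j\le\sup_sD_{j-1}/(1+\epsilon)$.
\end{proof}

If $x$ is constant, let $k=K(x)$ and write $r=(1-\theta)P_k+\theta P_{k+1}$ with $0\le\theta<1$. By \eqref{eq:P}, the numbers
\[
D_j=\alpha\bigl[(1-\theta)P_{k-j}+\theta P_{k+1-j}\bigr]\quad(j\le k),\qquad
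D_j=(1+\epsilon)^{k-j}D_k\quad(j>k)
\]
solve \eqref{eq:D}, and $D_k\ge\alpha>D_{k+1}$. Together with $V_0=x(D_1-\alpha)/\epsilon$, they give a bounded solution of the Bellman equation, which must be $V$. So threshold $K(x)$ is optimal. Since \eqref{eq:d} is stationary, threshold equilibria are dynamic equilibria.

Returning to general $x$, let $\pi_j(s)$ be 1 if $D_{j+1}(s)>\alpha$, and 0 if $D_{j+1}(s)<\alpha$. In the case of a tie, let it be the equilibrium probability that an agent with $j$ dollars at time $s$ is willing to accept (or 0, if that wealth has probability 0). The law of $X(s)$ solves the forward equation of the chain that moves up from $j$ at rate $x(s)\pi_j(s)$ and down from $j\ge1$ at rate 1. That equation has a unique solution. Our claims involve only the laws of the individual $X(s)$, so \emph{from now on we take $X$ to be this chain}. By Lemma~\ref{lem:agent}, it is optimal from every starting point, $\pi_j$ is nonincreasing in $j$, and $\pi_j=0$ for $j\ge\bar K$, where $\bar K=K(0)=O(L^2)$.

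Call a quantity \emph{negligible} if it is $e^{-\Omega(\ell^2)}$. An event holds \emph{with high probability} if its complement has negligible probability. We can intersect polynomially many (in $L$) such events. The process $(X(s)-\bar K)^+$ decreases to 0 almost surely and has finite mean, so at late times its mean is at most $e^{-L}$. Consequently $m=O(L^2)$, and at a late time an event of negligible probability contributes $o(1)$ to $\E X(s)$.

\begin{lemma}\label{lem:apriori}
Suppose that $m\ge m^*$. Then the following hold for each type.
\begin{enumerate}
\item[(a)] In any given late interval of length $H/2$, $X$ visits 0 with high probability.
\item[(b)] At any given late time, $X(s)=O(m\ell^2)$ with high probability.
\item[(c)] $\E X(s)$ increases at rate $O(1)$, and $x(s)\ge2\eta$ for almost all late $s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Start the chain at time $s$ with $j$ dollars, where $1\le j\le\bar K$, and let $\tau$ be the first time it reaches 0. An agent with $j-1$ dollars can accept the same offers, losing only the request at time $\tau$. So $D_j(s)\le\gamma\E e^{-\epsilon(\tau-s)}$.

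Let $\sigma$ be the earlier of $\tau$ and the first acceptance. It comes no later than the $\bar K$th request, so $\E e^{-\epsilon(\sigma-s)}\ge(1+\epsilon)^{-\bar K}\ge1/r$. If $\sigma$ is an acceptance, then $D_{X(\sigma)}(\sigma)\ge\alpha$, so the conditional expectation of $e^{-\epsilon(\tau-\sigma)}$ is at least $1/r$. Therefore $\E e^{-\epsilon(\tau-s)}\ge r^{-2}$, and
\[
\Pr\bigl(\tau-s\le\ln(2r^2)/\epsilon\bigr)\ge r^{-2}/2 .
\]
With high probability $X\le\bar K$ throughout a late interval. An interval of length $H/2$ contains $\Omega(\ell^2)$ successive trials, which proves (a).

(b) Run two independent copies $X$ and $X'$ on $[s-H,s]$. By (a), with high probability the one that starts richer visits 0, so they meet. With high probability each makes at most $2H$ requests and stays at or below $\bar K$, so together they jump at most $10H$ times.

When $X>X'$, their distance increases at rate $x\pi_X+\mathbf 1_{X'>0}$ and decreases at rate $x\pi_{X'}+1$. The second rate is at least the first. So from their first meeting, $|X-X'|$, observed at its jumps, is dominated by the absolute value of a simple random walk. By Hoeffding's inequality, $|X(s)-X'(s)|\le\ell\sqrt H=L\ell^2$ with high probability. By Markov's inequality, $X'(s)\le2m/f_t$ with probability at least $1/2$. By independence, $X(s)\le2m/f_t+L\ell^2$ with high probability. Since $m\ge m^*=\Theta(L)$, this proves (b).

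(c) In the original time scale, conservation of money says that, for almost all $s$,
\[
\lambda(s)\sum_tf_t\rho_t\omega_t\Pr(\text{a type $t$ agent is willing at }s)
=\sum_tf_t\rho_t\Pr(X_t(s)>0).
\]
The right side is at most 1, which bounds the rate at which any type earns. By (b), at late times $m\le O(m\ell^2)\sum_tf_t\Pr(X_t(s)>0)+o(1)$. So the right side is $\Omega(\ell^{-2})$, and hence so is $\lambda(s)$.
\end{proof}

\section{Proof of Lemma~\ref{lem:compare}}\label{app:compare}

We use the time scale of Appendix~\ref{app:agent}, with the origin moved to $s^*$. We take $s^*$ so late that Lemma~\ref{lem:apriori} applies from time $-H$ on. Let $R$ count the agent's requests, and let $\Pi(v)$ denote a Poisson variable with mean $v$. Put
\[
B=\lceil m\ell^6\rceil,\qquad w=\lceil\ell\sqrt B\rceil=O(\ell^4\sqrt m).
\]
By Chernoff's bound, $|\Pi(v)-v|\le w/2$ with high probability, uniformly for $v\le2B$.

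\paragraph{Scarce offers.}
We first prove (a) when $y<1-\ell^2/L$. With high probability $X$ visits 0 during $[-H,0]$, and all requests after the last visit are served. So, for some $u\le H$, $X(0)$ is at most the number of offers minus the number of requests in $[-u,0]$. By hypothesis, $\int_{-u}^0x\le yu+1$. Reversing time, we see that with high probability
\[
X(0)\le\sup_{u\ge0}\bigl(N(yu+1)-N'(u)\bigr),
\]
where $N$ and $N'$ are independent Poisson processes of rate 1. A walk from 0 that moves up at rate $y$ and down at rate 1 reaches $i\ge0$ with probability $y^i$. Hence $\E X(0)\le1+y/(1-y)+o(1)$. On the other hand, with $k=K(y)$,
\[
\mu_k(y)=\frac y{1-y}-\frac{(k+1)y^{k+1}}{1-y^{k+1}} .
\]
The last term is negligible, because $\Omega(L)=K(1)\le k\le\bar K$. This proves (a) in this case.

\paragraph{The remaining cases.}
From now on $1-\ell^2/L\le y\le1+\eta$ and $k=K(y)$. For $|s|\le H$, define
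\[
g(s)=1+\int_0^s(x(u)-y)\,du,
\]
except that in case (b) we set $g(s)=1+(1-\eta)|s|$ for $s<0$. Intuitively, $g(s)$ is the number of offers that have arrived ahead of schedule. By the hypothesis and Lemma~\ref{lem:apriori}(c), in both cases
\begin{equation}\label{eq:g}
g\ge0,\qquad g(0)=1,\qquad -(1-\eta)\le\dot g\le x-y .
\end{equation}
Let $s_1$ be the last time in $[-H,0]$ at which $g=B$, or $-H$ if there is none. Then $g\le B$ on $[s_1,0]$, and $s_1\le-1$ by \eqref{eq:g}. Steps 1--4 show that the agent holds little more than $k+g$ dollars. Step 5 compares him with an agent who receives offers at the constant rate $y$.

\paragraph{Step 1: a time at which to cut off the future.}
We claim that there is an $s_2\in[0,H]$ such that $g\le B$ on $[0,s_2]$ and either $s_2=H$ or
\begin{equation}\label{eq:cut}
D_j(s_2)\le\alpha\qquad\text{for all }j\ge g(s_2)+1 .
\end{equation}
If $g<B$ on $[0,H]$, take $s_2=H$. Otherwise let $u$ be the first positive time at which $g=B$, and suppose that \eqref{eq:cut} fails at every time in $[0,u]$. Since $D_j$ is decreasing in $j$, during $[0,u]$ the agent accepts whenever $Z=g-X$ is nonnegative.

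When $Z\ge0$, the drift of $(Z^+)^2$ is at most
\[
2Z(x-y)+x(1-2Z)+(2Z+1)=2Z(1-y)+x+1 .
\]
When $Z<0$, it is at most 1. We have $Z(0)\le1$, $Z\le B$, and $\int_0^ux\le B+2H$. Therefore
\[
\E\bigl[(Z(u)^+)^2\bigr]\le1+2BL\ell^4+B+3H=o(B^2),
\]
using $B=\Omega(L\ell^6)$. So $\E X(u)\ge B-o(B)$. This contradicts $\E X(u)\le m/f_t$, and proves the claim.

\paragraph{Step 2: an upper bound on the value of a dollar.}
For $j\in\mathbb Z$, let $\psi_j=\min\{\gamma,\alpha P_{k+1-j}(y)\}$, where $P_i=1$ for $i\le0$. Then $\psi$ is nonincreasing, $\psi_j=\gamma$ for $j\le0$, and $\psi_j=\alpha$ for $j>k$. Moreover,
\begin{equation}\label{eq:psi}
y(\psi_{j+1}-\psi_j)+\psi_{j-1}-\psi_j\le\epsilon\psi_j .
\end{equation}
Indeed, the constant $\gamma$ satisfies this inequality, the sequence $\alpha P_{k+1-j}(y)$ satisfies it by \eqref{eq:P}, and it is preserved by taking minima.

For $s\in[s_1,s_2]$, let
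\[
\Phi_j(s)=\E\,\psi_{j-B-w+\Pi(B-g(s))}.
\]
Differentiating with respect to the Poisson mean gives $\dot\Phi_j=-\dot g\,(\Phi_{j+1}-\Phi_j)$. Since $\Phi_{j+1}\le\Phi_j$ and $x-\dot g\ge y$, averaging \eqref{eq:psi} gives
\begin{equation}\label{eq:Phi}
\dot\Phi_j+x(\Phi_{j+1}-\Phi_j)+\Phi_{j-1}-\Phi_j\le\epsilon\Phi_j .
\end{equation}
With high probability, the random index in the definition of $\Phi_j(s)$ is within $w/2$ of $j-g(s)-w$. So, for some negligible $\nu$,
\begin{equation}\label{eq:ends}
\Phi_j(s)\ge\gamma-\nu\ \text{ if }j\le g(s)+1,\qquad
\Phi_j(s)\le\alpha+\nu\ \text{ if }j\ge k+g(s)+2w .
\end{equation}

Let $\hat D_j=\max\{D_j,\alpha\}$. Starting from $j\ge1$ at a time $s\in[s_1,0]$, run a walk $Y$ that moves up at rate $x$ and down at rate 1. Stop at the first time $u$ at which $Y(u)=0$, or $D_{Y(u)}(u)\le\alpha$, or $u=s_2$. Before this time $D_{Y-1}>D_Y>\alpha$. So by \eqref{eq:D} the stopped process $e^{-\epsilon u}\hat D_{Y(u)}(u)$ is a martingale. By \eqref{eq:Phi}, the stopped process $e^{-\epsilon u}\Phi_{Y(u)}(u)$ is a supermartingale.

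If we stop with $Y=0$, then $\hat D_Y\le\Phi_Y+\nu$ by \eqref{eq:ends}. The same holds if we stop with $D_Y\le\alpha$, since $\Phi\ge\alpha$. It also holds if we stop at $s_2<H$, by \eqref{eq:cut} and \eqref{eq:ends}. Stopping at time $H$ contributes at most $\gamma e^{-\epsilon H}$, which is negligible. Hence $D_j(s)\le\Phi_j(s)+\nu+\gamma e^{-\epsilon H}$. By \eqref{eq:ends}, there is a negligible $\nu'$ such that
\begin{equation}\label{eq:almost}
D_j(s)\le\alpha+\nu'\qquad\text{for }s\in[s_1,0]\text{ and }j\ge k+g(s)+2w .
\end{equation}

\paragraph{Step 3: rich agents refuse offers.}
Let $s\in[s_1,-1]$ and $j\ge k+g(s+1)+3w$. Let $Y$ now start from $j$ at time $s$, move only down, at rate 1, and stop at 0. By \eqref{eq:nooffers}, the stopped process $e^{-\epsilon u}D_{Y(u)}(u)$ is a submartingale. Running it for one unit of time and using \eqref{eq:almost} gives
\[
D_j(s)\le e^{-\epsilon}(\alpha+\nu')+\gamma\Pr(\Pi(1)>w)<\alpha .
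\]
The last inequality holds because $\epsilon=\Theta(L^{-2})$, while both error terms are negligible. So an acceptance at time $s\in[s_1,-1]$ leaves the agent with fewer than $k+g(s+1)+3w$ dollars.

\paragraph{Step 4: a bound on wealth.}
Let $\tau$ be the first time at or after $s_1$ at which $X\le g$. If $g(s_1)=B$, then $\tau=s_1$ with high probability, by Lemma~\ref{lem:apriori}(b). Otherwise $s_1=-H$, and $\tau\le-H/2$ with high probability, by Lemma~\ref{lem:apriori}(a). So we may assume that $\tau\le-1$.

Chernoff's bound gives $\Pr(\Pi(v)\le(1-\eta)v-w/2)\le e^{-\eta w/2}$ for every $v$, and this is negligible. By a union bound over integer endpoints, with high probability
\[
R(s)-R(u)\ge(1-\eta)(s-u)-w\qquad\text{whenever }-H\le u\le s\le0 .
\]
Given $s\in[\tau,-1]$, let $u$ be the time of the last acceptance in $(\tau,s]$, or $\tau$ if there is none. In either case $X(u)\le k+g(u+1)+3w$, by Step 3 or by \eqref{eq:g}. Also $X(s)=(X(u)-R(s)+R(u))^+$, and $g(u+1)\le g(s+1)+(1-\eta)(s-u)$. So, with high probability,
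\begin{equation}\label{eq:wealth}
X(s)\le k+g(s+1)+4w\qquad\text{for all }s\in[\tau,-1].
\end{equation}

In case (b), the first bound in \eqref{eq:bounds} gives $k=O(\ell/\eta)=O(w)$. Taking $s=-1$ in \eqref{eq:wealth} shows that $\E X(-1)=O(w)$. By Lemma~\ref{lem:apriori}(c), $\E X(0)=O(w)$. This proves (b).

\paragraph{Step 5: comparison with a stationary agent.}
In case (a), the function $ys+g(s)$ has derivative $x(s)$. So on $[-H,0]$ we can take the agent's offers to be counted by $A(s)=N(ys+g(s))$, where $N$ is a two-sided Poisson process of rate 1. Introduce a second agent, with the same requests, whose offers are counted by $A^0(s)=N(ys)$. He uses threshold $k$, and his wealth $X^0$ starts at time $-H$ from its stationary distribution. Both initial wealths are taken to be independent of $N$ and $R$. Then $\E X^0(0)=\mu_k(y)$.

Let $G=A-A^0$, which is nonnegative, and let $U=X-G$. By a union bound over integer endpoints, with high probability every subinterval of $[-2H,B]$ of length at most $B$ contains a number of points of $N$ that is within $w$ of its length. Assume this and \eqref{eq:wealth}. Then $|G-g|\le w$ on $[s_1,0]$, so $U(\tau)\le w$. Since $X(s)-X(u)\le A(s)-A(u)$ for $u\le s$, we also have
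\begin{equation}\label{eq:slow}
U(s)-U(u)\le A^0(s)-A^0(u)\le3w\qquad\text{if }\tau\le u\le s\le0\text{ and }s-u\le w .
\end{equation}

We claim that $U(s)\le k+9w$ for all $s\in[\tau,0]$. If $s\le\tau+w$, this follows from \eqref{eq:slow}. Otherwise consider $u=s-1,\ldots,s-w$. The increments $g(u+1)-g(u)$ sum to at most $B\le w^2$, so one of them is at most $w$. For that $u$, \eqref{eq:wealth} gives $U(u)\le k+6w$, and \eqref{eq:slow} proves the claim.

Finally, consider
\[
U-X^0=(X-A+R)-(X^0-A^0+R).
\]
At time $\tau$ it is at most $w$. The first term on the right increases only when a request finds $X=0$, and then $U-X^0\le0$. The second term decreases only when the second agent refuses an offer. Then $X^0=k$, so $U-X^0\le9w$. Hence $U-X^0\le9w$ throughout $[\tau,0]$. Since $G(0)\le w+1$, with high probability
\[
X(0)\le X^0(0)+10w+1 .
\]
Taking expectations gives $\E X(0)\le\mu_k(y)+O(w)$, which proves (a). \qed

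\end{document}
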